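\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\babs}[1]{\bigl\lvert #1\bigr\rvert}
\newcommand{\Babs}[1]{\Bigl\lvert #1\Bigr\rvert}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[A short proof of the Berry-Esseen bound]{A short proof of the Berry-Esseen bound in de Jong's CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of D\"obler's Berry-Esseen bound for completely degenerate $U$-statistics in terms of the fourth cumulant and the maximal influence. The combinatorial analysis behind the existing proof is replaced by the integration of a single square, and its auxiliary exchangeable pairs by one application of the Cauchy-Schwarz inequality. The numerical constants improve, and the constant that depends on the order $p$ can be taken to be $p\binom{2p}{p}$.
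\end{abstract}

\maketitle

\section{Introduction}\label{intro}
\subsection{Motivation and overview}
Consider a completely degenerate $U$-statistic $W$ of order $p$ with unit variance, built from $n$ independent random variables, and let $\rho_n^2$ be the largest influence of one of these variables on $W$ (the definitions are in Section \ref{mainresult}). A theorem of de Jong \cite{deJo90} says that, for fixed $p$, the law of $W$ approaches that of a standard normal variable $Z$ when $\E[W^4]\to3$ and $\rho_n\to0$. D\"obler and Peccati \cite{DP17} quantified this in the Wasserstein distance. For the \textit{Kolmogorov distance}
\[d_\K(W,Z):=\sup_{t\in\R}\babs{\Prob(W\leq t)-\Phi(t)},\]
where $\Phi$ is the distribution function of $Z$, D\"obler \cite[Theorem 2.1]{Doe24} then obtained
\begin{equation}\label{oldbound}
d_\K(W,Z)\leq 11.9\sqrt{\babs{\E[W^4]-3}}+\bigl(3.5+10.8\sqrt{\kappa_p}\bigr)\rho_n
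\end{equation}
with a constant $\kappa_p$ depending on $p$ alone.

The proof of \eqref{oldbound} has three layers. It starts from a theorem of Shao and Zhang \cite{ShZh} on exchangeable pairs. It imports moment estimates from \cite{DP17}, which rest on a lengthy classification of quadruples of index sets by their so-called shadows \cite[Proposition 2.9]{DP17}. Finally, it controls the term caused by the jump of the test function through a Taylor estimate and $n$ further exchangeable pairs, each based on $n+1$ variables.

In this note we prove \eqref{oldbound}, with smaller constants, from the Hoeffding decomposition and the textbook properties of the solution to Stein's equation. Each layer is replaced by a short direct argument.
\begin{enumerate}[(i)]
\item The influence is needed only to bound from below the top Hoeffding part of $W^2$. We merge all kernels of $W$ into one symmetric function, after which this bound follows from Fubini's theorem and the triangle inequality (Lemma \ref{top}). No classification of quadruples is required.
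\item The term caused by the jump is a sum of signed squares of increments of $W$. The Cauchy-Schwarz inequality turns its second moment into an expression that one integration by parts evaluates exactly (Lemma \ref{signed}).
\item The passage to the Kolmogorov distance is the trapezoidal rule for a difference of two monotone functions (inequality \eqref{trapez}).
\end{enumerate}

\subsection{Further related references}
Several ingredients come from earlier work. Resampling one coordinate and expanding $W^2$ is the strategy of \cite{DP17}, and Lemma \ref{moments} is a version of Lemmas 2.11 and 2.12 there; its spectral formulation goes back to Ledoux \cite{Led12}. The use of monotonicity in Stein's equation is due to Shao and Zhang \cite{ShZh}. The covariance identity in \eqref{cov}, and the observation that the increments of $W$ are again degenerate, are taken from \cite{Doe24}. Inequality \eqref{SV} is a case of the Stroock-Varopoulos inequality \cite{Str84,Var85}. The positivity argument in Lemma \ref{top} is the one underlying the fourth moment theorem of Nualart and Peccati \cite{NuaPec05}. For Rademacher chaos, diagonal parts of symmetrized tensor products were bounded by the maximal influence in \cite{DK19,Zhe19}, and Lemma \ref{top} carries this idea over to arbitrary kernels.

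A different approach to Kolmogorov bounds for degenerate $U$-statistics is developed in \cite{PS22}. Recently, the quantitative de Jong theorems were extended to infinitely many variables in \cite{Doe26}, and the Kolmogorov bound on Poisson chaos was established under a finite fourth moment alone in \cite{Zhe26}.
\medskip

Section \ref{mainresult} fixes the notation and states the result, together with its specialization to symmetric $U$-statistics. All proofs are in Section \ref{proofs}.

\section{Framework and main result}\label{mainresult}
Let $1\leq p\leq n$ be integers, put $[n]:=\{1,\dotsc,n\}$, and let $X=(X_1,\dotsc,X_n)$ have independent coordinates with values in arbitrary measurable spaces $E_1,\dotsc,E_n$. Every integrable function $F$ of $X$ has an a.s.\ unique \textit{Hoeffding decomposition} \cite{Hoe48,Vit92}
\[F=\sum_{M\subseteq[n]}F_M,\]
in which $F_M$ is a function of $(X_i)_{i\in M}$ that vanishes when any one of these variables is integrated out. The $F_M$ are linear combinations of conditional expectations of $F$, so they inherit its integrability. They are orthogonal if $F\in L^2$.

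We call $W$ a \textit{(completely) degenerate $U$-statistic of order $p$} if its decomposition reads
\[W=\sum_{|J|=p}W_J,\qquad W_J=\psi_J(X_i,i\in J),\]
with measurable kernels $\psi_J$. It is \textit{symmetric} if the $X_i$ are i.i.d.\ and all $\psi_J$ are the same symmetric function. Below, $J$ and $K$ always range over the $p$-element subsets of $[n]$, and
\[\sigma_J^2:=\E[W_J^2],\qquad \rho_n^2:=\max_{i\in[n]}\sum_{J\ni i}\sigma_J^2.\]

\begin{theorem}\label{maintheo}
Let $W\in L^4$ be a degenerate $U$-statistic of order $p$, not necessarily symmetric, with $\E[W^2]=1$, and let $\kappa_p:=p\binom{2p}{p}$. Then
\begin{align*}
d_\K(W,Z)&\leq\Bigl(\E[W^4]-3+\kappa_p\rho_n^2\Bigr)^{1/2}+\Bigl(2\bigl(\E[W^4]-3\bigr)+3\kappa_p\rho_n^2\Bigr)^{1/2}\\
&\leq 2.42\sqrt{\babs{\E[W^4]-3}}+2.74\sqrt{\kappa_p}\,\rho_n.
\end{align*}
In particular, \eqref{oldbound} holds.
\end{theorem}

The same argument sharpens \cite[Corollary 2.2]{Doe24}, where the two constants below are $12$ and $19$.

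\begin{cor}\label{cor1}
If the statistic $W$ in Theorem \ref{maintheo} is symmetric, then $\kappa_p$ can be replaced by $2p$, and
\[d_\K(W,Z)\leq 2.42\sqrt{\babs{\E[W^4]-3}}+3.87\,\frac{p}{\sqrt n}.\]
\end{cor}

\begin{remark}
\begin{enumerate}[(a)]
\item The constant $\kappa_p$ enters the final step of the proof only through the two inequalities of Lemma \ref{moments}. These also hold with the combinatorial constant of \cite{DP17}, which is the one used in \cite{Doe24}. Hence Theorem \ref{maintheo} improves on \eqref{oldbound} for that choice of $\kappa_p$ as well.
\item We do not claim that the growth of $\kappa_p$ in $p$ is optimal.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{maintheo}}\label{proofs}
Let $Y=(Y_1,\dotsc,Y_n)$ be an independent copy of $X$. For a function $F$ of $(X,Y)$, let $F^{(i)}$ be obtained from $F$ by interchanging $X_i$ and $Y_i$, and put
\[\nabla_iF:=F^{(i)}-F,\qquad L_iF:=F-\E\bigl[F\,\big|\,Y,(X_j)_{j\neq i}\bigr],\qquad L:=\sum_{i=1}^nL_i.\]
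The interchanges are commuting, measure preserving involutions. Hence the $\nabla_i$ are commuting symmetric operators with $\nabla_i^2=-2\nabla_i$. If $G$ does not involve $Y_i$, then integrating out $Y_i$ turns $\nabla_iG$ into $-L_iG$. This gives the integration by parts formula
\begin{equation}\label{ibp}
\E[\nabla_iF\,\nabla_iG]=-2\,\E[F\,\nabla_iG]=2\,\E[F\,L_iG]
\end{equation}
for $F$ and $G$ that do not involve $Y_i$ and lie in conjugate $L^r$ spaces.

For a function $F$ of $X$ we have $L_iF=\sum_{M\ni i}F_M$, so that $LF=\sum_M|M|F_M$. In particular, $LW=pW$. We write
\[D_i:=\nabla_iW,\qquad \Gamma:=\frac1{2p}\sum_{i=1}^n\E[D_i^2\,|\,X].\]
Finally, let $W^2=\sum_MU_M$ be the Hoeffding decomposition of $W^2$, and set $a_k:=\sum_{|M|=k}\E[U_M^2]$. A product $W_JW_K$ contributes only to those $U_M$ with $M\subseteq J\cup K$, and only to $U_{J\cup K}$ if $J\cap K=\emptyset$. Therefore $U_M=0$ for $|M|>2p$, and
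\begin{equation}\label{UM}
U_M=\sum_{J\subseteq M}W_JW_{M\setminus J}\qquad\text{for }|M|=2p.
\end{equation}
Moreover, $U_\emptyset=1$ and $\sum_{k=0}^{2p}a_k=\E[W^4]$.

\begin{lemma}\label{top}
We have $a_{2p}\geq2-\kappa_p\rho_n^2$.
\end{lemma}

\begin{proof}
Let $E$ be the disjoint union of $E_1,\dotsc,E_n$, and let $\mu$ be the finite measure on $E$ that agrees on each $E_i$ with the law of $X_i$. Define $\psi:E^p\to\R$ as follows. If $x_1,\dotsc,x_p$ lie in $p$ different spaces $E_j$, $j\in J$, then $\psi(x_1,\dotsc,x_p)$ is the value of $\psi_J$ at these points, each put in the slot of its space. Otherwise it is $0$. Then $\psi$ is symmetric and $\int\psi^2d\mu^p=p!$. For the $N:=\binom{2p}{p}$ subsets $S\subseteq[2p]$ of size $p$, define functions on $E^{2p}$ by
\[h_S(x):=\psi(x_S)\psi(x_{S^c}),\qquad h:=\sum_Sh_S.\]
Let $\Delta\subseteq E^{2p}$ consist of the points whose coordinates lie in $2p$ different spaces. It is the disjoint union of the boxes $E_{i_1}\times\dots\times E_{i_{2p}}$ with distinct indices, and each set $M=\{i_1,\dotsc,i_{2p}\}$ accounts for $(2p)!$ boxes. By \eqref{UM}, $h(X_{i_1},\dotsc,X_{i_{2p}})=U_M$. Thus
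\begin{equation}\label{onDelta}
\int_\Delta h^2\,d\mu^{2p}=(2p)!\,a_{2p},
\end{equation}
both sides being zero if $n<2p$.

We first integrate over all of $E^{2p}$. Given $S$ and $S'$, let $u,y,z,w$ be the groups of coordinates indexed by $S\cap S'$, $S\setminus S'$, $S'\setminus S$ and $(S\cup S')^c$. The groups $y$ and $z$ have the same length, so by symmetry of $\psi$ and Fubini's theorem, with all integrals taken against powers of $\mu$,
\[\int h_Sh_{S'}=\int\psi(u,y)\psi(z,w)\psi(u,z)\psi(y,w)=\int\Bigl(\int\psi(u,y)\psi(y,w)\,dy\Bigr)^2du\,dw\geq0.\]
Keeping only the terms with $S'\in\{S,S^c\}$, for which $h_{S'}=h_S$, we get
\begin{equation}\label{full}
\int h^2\,d\mu^{2p}\geq2N\Bigl(\int\psi^2\,d\mu^p\Bigr)^2=2\,(2p)!.
\end{equation}

It remains to remove the complement of $\Delta$. Note that
\begin{equation}\label{overlap}
\sum_{J\cap K\neq\emptyset}\sigma_J^2\sigma_K^2\leq\sum_J\sigma_J^2\sum_{i\in J}\sum_{K\ni i}\sigma_K^2\leq p\rho_n^2.
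\end{equation}
For every $S$, the integral of $h_S^2$ over $\Delta^c$ is $(p!)^2$ times the left hand side of \eqref{overlap}. By the triangle inequality in $L^2$,
\[\int_{\Delta^c}h^2\,d\mu^{2p}\leq N^2(p!)^2p\rho_n^2=(2p)!\,\kappa_p\rho_n^2.\]
Subtract this from \eqref{full} and use \eqref{onDelta}.
\end{proof}

\begin{lemma}\label{moments}
We have
\[\E\bigl[(\Gamma-1)^2\bigr]\leq\E[W^4]-3+\kappa_p\rho_n^2,\qquad
\frac1{4p}\sum_{i=1}^n\E[D_i^4]\leq2\bigl(\E[W^4]-3\bigr)+3\kappa_p\rho_n^2.\]
\end{lemma}

\begin{proof}
Since $D_i^2=\nabla_i(W^2)-2W\nabla_iW$, we have $\E[D_i^2\,|\,X]=2WL_iW-L_i(W^2)$. Summing over $i$ gives
\[\Gamma=W^2-\frac{L(W^2)}{2p}=\sum_{|M|<2p}\Bigl(1-\frac{|M|}{2p}\Bigr)U_M,\]
whence
\[\E\bigl[(\Gamma-1)^2\bigr]\leq\sum_{k=1}^{2p-1}a_k=\E[W^4]-1-a_{2p}.\]
Next, the identity $(y-x)^4=4(y-x)(y^3-x^3)-3(y^2-x^2)^2$ and \eqref{ibp} yield
\[\frac1{4p}\sum_{i=1}^n\E[D_i^4]=\frac2p\,\E[W^3LW]-\frac3{2p}\,\E\bigl[W^2L(W^2)\bigr]\leq2\,\E[W^4]-3a_{2p},\]
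because $\E[W^2L(W^2)]=\sum_kka_k\geq2p\,a_{2p}$. Both claims now follow from Lemma \ref{top}.
\end{proof}

Let $\theta(x):=x|x|$ and $T_i:=\theta(D_i)$. Since $D_i^{(i)}=-D_i$ and $\theta$ is odd, $\nabla_iT_i=-2T_i$.

\begin{lemma}\label{signed}
We have $\displaystyle\E\Bigl[\Bigl(\sum_{i=1}^nT_i\Bigr)^2\Bigr]\leq p\sum_{i=1}^n\E[D_i^4]$.
\end{lemma}

\begin{proof}
Let $i\neq j$. As $\nabla_i$ and $\nabla_j$ are symmetric and commute,
\begin{equation}\label{cov}
4\,\E[T_iT_j]=\E[\nabla_iT_i\,\nabla_jT_j]=\E[\nabla_jT_i\,\nabla_iT_j]\leq\tfrac12\E\bigl[(\nabla_jT_i)^2\bigr]+\tfrac12\E\bigl[(\nabla_iT_j)^2\bigr].
\end{equation}
For real $x$ and $y$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{SV}
\bigl(\theta(y)-\theta(x)\bigr)^2=\Bigl(\int_x^y2|s|\,ds\Bigr)^2\leq\frac43(y-x)(y^3-x^3).
\end{equation}
Since $D_i$ does not involve $Y_j$, it follows from \eqref{SV} and \eqref{ibp} that
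\[\E\bigl[(\nabla_jT_i)^2\bigr]\leq\frac43\,\E\bigl[\nabla_j(D_i^3)\,\nabla_jD_i\bigr]=\frac83\,\E[D_i^3L_jD_i].\]
Now $D_i=\sum_{J\ni i}\nabla_iW_J$, and $L_j$ retains exactly the summands with $j\in J$. Hence $\sum_{j\neq i}L_jD_i=(p-1)D_i$, where the sum is over $j$. Altogether,
\[\E\Bigl[\Bigl(\sum_iT_i\Bigr)^2\Bigr]\leq\sum_i\Bigl(\E[D_i^4]+\frac14\sum_{j\neq i}\E\bigl[(\nabla_jT_i)^2\bigr]\Bigr)\leq\Bigl(1+\frac23(p-1)\Bigr)\sum_i\E[D_i^4],\]
and the last factor in parentheses is at most $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheo}]
Fix $t\in\R$ and let $g$ be the bounded, absolutely continuous solution of Stein's equation
\[g'(w)=wg(w)+\one_{\{w\leq t\}}-\Phi(t),\]
which also serves to define $g'(t)$. By \cite[Lemma 2.3]{CGS}, $|g'|\leq1$, and $w\mapsto wg(w)$ is increasing with oscillation at most $1$. For a suitable constant $c$, the increasing function
\[v(w):=wg(w)+\one_{\{w>t\}}-c\]
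therefore satisfies $|v|\leq1$. Up to additive constants, $v$ is the sum and $g'$ is the difference of the same two nondecreasing functions, so $|g'(y)-g'(x)|\leq|v(y)-v(x)|$ for all $x,y$. For $s$ between $x$ and $y$ this implies
\[\Babs{\frac{g'(x)+g'(y)}2-g'(s)}\leq\frac{|v(x)-v(s)|+|v(y)-v(s)|}2=\frac{|v(y)-v(x)|}2.\]
Integrating over $s$ and multiplying by $|y-x|$, we obtain
\begin{equation}\label{trapez}
\Babs{(y-x)^2\,\frac{g'(x)+g'(y)}2-(y-x)\bigl(g(y)-g(x)\bigr)}\leq\frac12\,\theta(y-x)\bigl(v(y)-v(x)\bigr).
\end{equation}

Since $D_i^2$ is invariant under the $i$-th interchange, and by \eqref{ibp} with $LW=pW$,
\begin{align*}
2p\,\E[\Gamma g'(W)]&=\sum_i\E\Bigl[D_i^2\,\frac{g'(W)+g'(W^{(i)})}2\Bigr],\\
2p\,\E[Wg(W)]&=\sum_i\E\bigl[D_i\bigl(g(W^{(i)})-g(W)\bigr)\bigr].
\end{align*}
We apply \eqref{trapez} with $x=W$ and $y=W^{(i)}$, and then use the symmetry of $\nabla_i$ and $\nabla_iT_i=-2T_i$, to get
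\[2p\,\babs{\E[\Gamma g'(W)-Wg(W)]}\leq\frac12\sum_i\E\bigl[T_i\,\nabla_i\bigl(v(W)\bigr)\bigr]=-\E\Bigl[v(W)\sum_iT_i\Bigr]\leq\E\Babs{\sum_iT_i}.\]
As $\Prob(W\leq t)-\Phi(t)=\E[(1-\Gamma)g'(W)]+\E[\Gamma g'(W)-Wg(W)]$, Lemma \ref{signed} gives
\[\babs{\Prob(W\leq t)-\Phi(t)}\leq\Bigl(\E\bigl[(\Gamma-1)^2\bigr]\Bigr)^{1/2}+\Bigl(\frac1{4p}\sum_i\E[D_i^4]\Bigr)^{1/2}.\]
Lemma \ref{moments} now yields the first inequality of the theorem. The second follows from the subadditivity of the square root, since $1+\sqrt2<2.42$ and $1+\sqrt3<2.74$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The first inequality in \eqref{full} holds for any symmetric square-integrable kernel. We apply it to the common kernel of $W$, with $\mu$ replaced by the law of $X_1$. By \eqref{UM}, it then says that $\E[U_M^2]\geq2\sum_{J\subseteq M}\sigma_J^2\sigma_{M\setminus J}^2$ for $|M|=2p$. Summing over $M$ and using \eqref{overlap}, we find
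\[a_{2p}\geq2\sum_{J\cap K=\emptyset}\sigma_J^2\sigma_K^2\geq2-2p\rho_n^2.\]
So Lemma \ref{top}, and with it the theorem, holds with $2p$ in place of $\kappa_p$. Finally, $\rho_n^2=p/n$ and $\sqrt2\,(1+\sqrt3)<3.87$.
\end{proof}

\end{document}
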